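# RESONANCES IN SMALL FERMI SYSTEMS OF ARBITRARY SHAPE: WIDTH AND LINE SHAPE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The resonant response of a Fermi gas confined by a hard wall is studied in the limit of large size $R$. Earlier derivations of the $1/R$ law for the width smooth the particle-hole spectrum or omit repeated reflections, although the lifetime of the resonance is comparable to the time between reflections. Here the law is proved for a single particle of any piecewise smooth shape, at any temperature, and at a resolution arbitrarily finer than the width. The classical motion may be integrable, mixed or chaotic. It follows that the oscillator strength of the Mie resonance converges to a Lorentzian. For smooth particles with a spread of sizes, the $1/R^2$ correction to the absorptive part of the dielectric constant is found in closed form in terms of the mean curvature. The giant dipole resonance of nuclei lies outside the regime of these results.

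## 1. Introduction

A collective vibration of a small Fermi system loses energy when the fermions strike the surface. This process broadens the Mie resonance in metal particles and contributes to the width of the giant dipole resonance in nuclei. For both, Barma and Bhalerao [1] describe the trend of the full width at half maximum (FWHM) by

$$\Gamma={\rm const}\times \frac{\hbar v_F}{R}+\Gamma_\infty ,\tag{1}$$

where $v_F$ is the Fermi velocity and $\Gamma_\infty$ the bulk width. We ask whether this law, and the Lorentzian line that goes with it, follow from the underlying quantum model for an individual particle of general shape.

For a hard sphere, the constant was calculated by Kawabata and Kubo [2] and corrected by Barma and Subrahmanyam [3], whose result is reproduced in Ref. [1]. Yannouleas and Broglia [4] related it to the wall formula of nuclear physics [5], and Weick *et al.* [6] treated its temperature dependence. Uskov *et al.* [7] and Shahbazyan [8] extended it to general shapes by treating the surface as locally flat; see also Ref. [9]. Realistic surfaces have been described at order $1/R$ by planar response parameters [10], and formal curvature extensions of these have recently been proposed [11].

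These calculations replace the discrete spectrum by a smooth one, or discard paths that return to the wall. But a width of order $\hbar v_F/R$ means that the fermions do return before the resonance has decayed. At low frequencies such paths change the dissipation at leading order [12]. At optical frequencies they have been estimated for the sphere [13], where one family of orbits was retained and found to give a small oscillating term. In related mathematical work, on Weyl's law [14] and on waves from localized sources [15], returning paths are controlled by assuming that they form a set of measure zero.

We show that no such assumption is needed here. The particle and the hole created at the wall move with different speeds, and in any cavity they almost never meet there again. The leading coefficient that results is the one proposed earlier. The new results are its validity for every shape at a resolution below the width, the limiting line shape, and the coefficient of the next order.

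In Section 2 we define the model and state the results. Section 3 contains the proof of the $1/R$ law, Section 4 treats the line shape, and Section 5 the curvature correction. Metal particles and nuclei are compared in Section 6, and we conclude in Section 7.

## 2. The Mie Resonance in a Particle of Arbitrary Shape

### *2.1. The Model*

We set $\hbar=2m=k_B=1$, so that momentum $p$ corresponds to energy $p^2$ and velocity $2p$. The particle occupies $R\Omega$, where $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain whose boundary consists of finitely many smooth faces. Spheres, ellipsoids, rods and polyhedra are included, and convexity is not required.

We measure lengths in units of $R$ and put $h=1/R$. The one-electron Hamiltonian is then $H=-h^2\Delta$ with Dirichlet conditions on $\partial\Omega$. Its real orthonormal eigenfunctions are $\psi_i$, its eigenvalues are $E_i$, and $\omega_{ij}=E_j-E_i$. The occupations $f_i=f(E_i)$ are given by the Fermi function at a fixed temperature $T\ge0$. The chemical potential may depend on $R$, but tends to a limit $\mu>0$. In the limiting formulas $f$ is taken at $\mu$. The bulk density is $n=2(2\pi)^{-3}\int f(p^2)\,d^3p$, and $\omega_p^2=8\pi ne^2$.

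Let the field inside the particle be proportional to $\nabla\phi$, where $\phi$ is real, harmonic, nonconstant and smooth up to the boundary. Linear response theory gives the dielectric constant at complex frequency $z$:

$$\varepsilon(z)=1+\frac{8\pi e^2h}{D}\sum_{i,j}\frac{(f_i-f_j)|\phi_{ij}|^2}{\omega_{ij}-z},\qquad D=\int_\Omega|\nabla\phi|^2 .\tag{2}$$

We write $\varepsilon_2(\omega)={\rm Im}\,\varepsilon(\omega+i0)$, which is a sum of delta functions. The choice $\phi=x_3$ gives the dielectric constant of Refs. [1–3].

In the random phase approximation (RPA) used there, the absorption is proportional to $\omega\,{\rm Im}\,\mathcal A$, where

$$\mathcal A(z)=-\frac1{\varepsilon(z)+\kappa}=-\frac1{1+\kappa}+\int_0^\infty\frac{d\tau(x)}{x^2-z^2}.\tag{3}$$

Here $\kappa>0$. The positive measure $\tau$, whose existence is shown in Section 4, distributes the oscillator strength over the RPA eigenfrequencies. In a medium of dielectric constant $\varepsilon_0$, we have $\kappa=2\varepsilon_0$ for a sphere and $\kappa=\varepsilon_0(L^{-1}-1)$ for an ellipsoid with depolarization factor $L$. For other shapes Eq. (3) is a single-mode approximation, with $\phi$ the electrostatic potential of the mode. The classical resonance frequency is $\omega_0=\omega_p/\sqrt{1+\kappa}$.

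### *2.2. Width, Line Shape and Curvature Correction*

Let $a=\partial_n\phi$ be the outward normal derivative, and define

$$Q=\frac1D\int_{\partial\Omega}a^2\,dS,\qquad J(E,\omega)=\int_0^E\sqrt{x(x+\omega)}\,dx,$$

$$I(\omega)=\int_0^\infty[f(E)-f(E+\omega)]\,J(E,\omega)\,dE .$$

**(I) The $1/R$ law for a single particle.** *For every continuous function $\chi$ of compact support,*

$$\lim_{R\to\infty}R\int\varepsilon_2\Big(\omega+\frac sR\Big)\chi(s)\,ds=\mathcal E(\omega)\int\chi(s)\,ds,\qquad \mathcal E(\omega)=\frac{8e^2Q\,I(\omega)}{\pi\omega^4},\tag{4}$$

*uniformly for $\omega$ in compact subsets of $(0,\infty)$.*

The support of $\chi$ can be as short as we please, so Eq. (4) resolves any fixed fraction of the width.

**(II) The line shape.** *There are frequencies $\omega_R\to\omega_0$ such that the distribution of $R(x-\omega_R)$, under the normalized measure $\tau$, converges weakly to a Lorentzian centred at zero with FWHM*

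$$\gamma=\frac{Q\,I(\omega_0)}{\pi^2n\,\omega_0}.\tag{5}$$

*If a broadening $\Gamma_\infty=2\eta/R$ is included, with any fixed $\eta>0$, the curve $\omega\,{\rm Im}\,\mathcal A(\omega+i\Gamma_\infty/2)$ has FWHM $\gamma/R+\Gamma_\infty+o(1/R)$.*

At $T=0$ we have $I=\mu^3G(\nu)/2$, where $\nu=\omega/\mu$ and

$$G(\nu)=2\int_{\max(0,1-\nu)}^1J(x,\nu)\,dx$$

is the function evaluated in Refs. [1,3]. Thus $\gamma=\frac34\,Q\,v_F\,G(\nu_0)/\nu_0$ with $\nu_0=\omega_0/\mu$. For the dipole mode of a sphere $Q=1$, which recovers Eq. (7) of Ref. [1]. The limit $\nu_0\to0$ gives the formula of Ref. [8].

**(III) The next order.** *Let $\partial\Omega$ be smooth, with mean curvature $K$ (equal to 1 on the unit sphere). Take $\phi=x_3$, $T>0$ and a fixed chemical potential. Let the sample contain particles of sizes $\rho R$, where $\rho$ has a smooth probability density with compact support in $(0,\infty)$. For $\omega>0$ the average of $\varepsilon_2$ over $\rho$ is*

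$$\langle\varepsilon_2(\omega)\rangle=\frac{8e^2}{\pi\omega^4|\Omega|}\int_{\partial\Omega}a^2\left[\frac{\langle\rho^{-1}\rangle}{R}I(\omega)-\frac{\pi}{2}\frac{\langle\rho^{-2}\rangle}{R^2}K\sqrt\omega\,I_1(\omega)\right]dS+O(R^{-3}),\tag{6}$$

*where $I_1(\omega)=\int_0^\infty[f(E)-f(E+\omega)]\,E\,dE$.*

For spheres, the low-temperature limit of these coefficients amounts to the following replacement under the size average:

$$G(\nu)\ \longrightarrow\ G(\nu)-\frac{\pi\sqrt\nu}{k_FR}\times\begin{cases}\nu-\nu^2/2,&\nu\le1,\\[2pt] 1/2,&\nu\ge1.\end{cases}$$

At $\nu=1$, where $G\simeq0.64$, the relative correction is about $-2.5/(k_FR)$.

These are statements about the model of Section 2.1. A soft wall, or screening of the field near the surface, changes the slope at leading order [10,13], and neither is treated here. We obtain no rate of convergence in (I) and (II), nor the shift $\omega_R-\omega_0$. Equation (6) concerns $\varepsilon_2$ at a given frequency; the FWHM at this order would also involve the real part of $\varepsilon$.

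## 3. Derivation of the 1/R Law

### *3.1. Matrix Elements*

Throughout, $C$ denotes a constant independent of $h\le1$. For $v$ in the domain of $H$, a smooth real vector field $X$ and a real $E$, Rellich's identity reads

$$\int_{\partial\Omega}(X\cdot n)|h\partial_nv|^2=-2\,{\rm Re}\int_\Omega(X\cdot\nabla\bar v)(H-E)v+\int_\Omega\Big[2h^2\,{\rm Re}\,(\partial_\alpha X_\beta)\,\partial_\alpha v\,\partial_\beta\bar v-({\rm div}X)\big(|h\nabla v|^2-E|v|^2\big)\Big].$$

Here $X\cdot n$ is the outward normal component. The identity holds on Lipschitz domains, where $\partial_nv$ is square integrable [16].

First take $X=\nabla\phi$ and polarize. With $u_i=h\partial_n\psi_i$, define

$$F_{ij}=\int_{\partial\Omega}a\,u_iu_j\,dS,\qquad W_{ij}=2h^2\int_\Omega(\partial_\alpha\partial_\beta\phi)\,\partial_\alpha\psi_i\,\partial_\beta\psi_j .$$

The identity gives $F_{ij}-W_{ij}=-\omega_{ij}\int\psi_jX\cdot\nabla\psi_i$. We also have $\omega_{ij}\phi_{ij}=-2h^2\int\psi_jX\cdot\nabla\psi_i$. Hence $\omega_{ij}^2\phi_{ij}=2h^2(F_{ij}-W_{ij})$, a decomposition also used in Ref. [8]. For $\omega>0$,

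$$\varepsilon_2(\omega)=\frac{32\pi^2e^2h^5}{D\,\omega^4}\sum_{i,j}(f_i-f_j)\,|F_{ij}-W_{ij}|^2\,\delta(\omega_{ij}-\omega).\tag{7}$$

Next take a field with $X\cdot n\ge c>0$, which exists on any Lipschitz domain. Since $\|h\nabla v\|^2=\langle v,Hv\rangle$, we obtain for $E\ge0$

$$\|h\partial_nv\|^2_{\partial\Omega}\le C(1+E)\|v\|^2+Ch^{-2}\|(H-E)v\|^2 .\tag{8}$$

On the span of the states with energies in $[E,E+h]$, the map $v\mapsto h\partial_nv$ therefore has squared norm at most $C(1+E)$. This is the quasi-orthogonality bound of Barnett and Hassell [17].

Apply the adjoint of this map to $au_i$, and use $\|u_i\|^2\le C(1+E_i)$. For $W$, use $|\langle v,Wv'\rangle|\le C\|h\nabla v\|\,\|h\nabla v'\|$. For every real $x$ we find

$$\sum_{j:\ x\le\omega_{ij}\le x+h}\big(|F_{ij}|^2+|W_{ij}|^2\big)\le C(1+E_i)^2(1+|x|).\tag{9}$$

Recall also that there are at most $CE^{3/2}h^{-3}$ levels below $E$.

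The main step is to show that, for fixed $\omega>0$ and continuous $g\ge0$ of compact support,

$$h^3\sum_{i,j}g(E_i)|F_{ij}|^2\,\chi\Big(\frac{\omega_{ij}-\omega}h\Big)\longrightarrow\frac1{4\pi^3}\int_{\partial\Omega}a^2dS\int_0^\infty g(E)J(E,\omega)\,dE\int\chi(s)\,ds .\tag{10}$$

We pass to the time domain. Put $U(t)=e^{-itH/h}$, so that crossing the particle takes a time of order one. Choose $E_1>\omega+1+\max{\rm supp}\,g$, and let $\Pi$ project on energies up to $E_1$. For any fixed $t_*$ define

$$(Bv)(t,y)=h\,\partial_nU(t)\Pi v\,(y),\qquad |t|<t_*,\quad y\in\partial\Omega .$$

The operator $B$ is bounded into $L^2(dt\,dS)$, uniformly in $h$. To see this, split $v$ into energy windows of length $h$ and apply Eq. (8) to each piece. Multiply by a function in $L^2(\mathbb R)$ that exceeds 1 on $(-t_*,t_*)$ and has Fourier transform supported in $[-1,1]$. Pieces from windows more than three apart are then orthogonal on $\mathbb R\times\partial\Omega$, and the bound follows.

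For $\theta\in C_c^\infty(-t_*,t_*)$, the operator

$$Z=B^*\,a(y)\,\theta(t)\,e^{-i\omega t/h}\,B\tag{11}$$

is thus uniformly bounded. Its matrix elements between states below $E_1$ are $Z_{ji}=F_{ij}\,\hat\theta((\omega_{ij}-\omega)/h)$, where $\hat\theta(s)=\int\theta(t)e^{ist}dt$. We shall compute its action on wave packets.

### *3.2. Wave Packets at the Wall*

The construction below is a version of the Gaussian beam method [18]. By a *packet at* $(x_0,p)$ we mean a family

$$h^{-3/4}A_h\big((x-x_0)/\sqrt h\big)\,e^{ip\cdot(x-x_0)/h},$$

whose profiles $A_h$ are bounded in the Schwartz class. We use the same definition in local coordinates on the three-dimensional manifold $\mathbb R\times\partial\Omega$. There a *boundary packet at* $(t_0,y_0;E,\xi)$ has carrier wave $e^{i(\xi\cdot y-Et)/h}$. A quantity is *negligible* if it is $O(h^N)$, together with its derivatives, for every $N$.

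Packets are negligible away from their centres, so we may cut them off there. Packets at different phase-space points are asymptotically orthogonal. If $x_0\in\Omega$, a packet $v$ obeys $\|(H-p^2)^Nv\|=O(h^{N/2})$ for every $N$. Hence $g(H)v=g(p^2)v+o(1)$. If $p^2<E_1$, the norms of $(1-\Pi)v$ and $H(1-\Pi)v$ are negligible. Under free evolution in $\mathbb R^3$, the centre moves with velocity $2p$ and the profile becomes $e^{it\Delta}A_h$.

*(a) Boundary values.* Near a smooth point of the wall, choose coordinates in which $\Omega$ is $x_3>\sigma(y)$, with $\sigma(0)=0$ and $\nabla\sigma(0)=0$. Consider a free packet of momentum $(\xi,\pm k)$, $k>0$, which passes the origin at $t=0$ with profile $A$. For $|t|\le\delta$, with $\delta$ small and fixed, its restriction to the wall is a boundary packet at $(0,0;\xi^2+k^2,\xi)$. In the variables $(t',y')=(t,y)/\sqrt h$, Taylor expansion gives its profile as

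$$e^{\pm ik\sigma''(y',y')/2}\,A(y'-2\xi t',\mp2kt')+O(\sqrt h),\tag{12}$$

where $\sigma''$ is the Hessian at the origin and the error is measured in the Schwartz class.

The leading map in Eq. (12) is an isomorphism of the Schwartz class, and it divides the squared norm by $2k$. We can invert it, repeat the operation on the error, and sum the resulting asymptotic series. Thus every boundary packet $b$ with $E=\xi^2+k^2$, $k>0$, agrees up to a negligible error with the boundary value of a free packet $w_+$ moving into $\Omega$. It also agrees with that of a free packet $w_-$ moving out. Both satisfy

$$\|w_\pm\|^2=2k\|b\|^2+o(1).\tag{13}$$

*(b) Reflection.* Let a normalized packet $w_-$ strike the wall, and let $b$ be its boundary value. The difference $w_--w_+$ solves the Schrödinger equation and is negligible on the wall. Inside $\Omega$ it reduces to $w_-$ before the collision and to $-w_+$ afterwards. A negligible correction makes it vanish on the wall exactly.

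Call a billiard trajectory *regular* if, in any finite time, it has finitely many collisions, all transversal and at smooth points. Joining the above solutions along a regular trajectory gives a function in the domain of $H$ that solves the Schrödinger equation with a negligible source. Apply Duhamel's formula to this function and to its time derivative. Its difference $e$ from the exact solution has $\|e\|$ and $\|He\|$ negligible. By Eq. (8), so is $\|h\partial_ne\|$.

Consequently $U(t)$ carries packets along regular trajectories, in either direction of time. Moreover, $h\partial_n(w_--w_+)=2ikb+O(\sqrt h)$ in $L^2$, and $\|b\|^2=1/2k+o(1)$. For a normalized packet $v$ of energy $E<E_1$ on a regular trajectory, with no collision at $\pm t_*$, we conclude that

$$Bv=\sum_lb_l+o(1),\qquad\|b_l\|^2=2k_l+o(1).\tag{14}$$

The sum runs over the collisions in $|t|<t_*$. The $l$th occurs at time $t_l$ and position $y_l$, with tangential momentum $\xi_l$ and normal momentum $k_l$. The term $b_l$ is a boundary packet at $(t_l,y_l;E,\xi_l)$.

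*(c) Emission.* Let $b$ be a boundary packet at $(t_0,y_0;E,\xi)$, with $|t_0|<t_*$ and $\xi^2<E<E_1$. Let $w_+$ be as in (a). Green's formula gives

$$\frac d{dt}\Big[e^{iE_jt/h}\langle\psi_j,w_+\rangle_\Omega\Big]=-i\,e^{iE_jt/h}\langle u_j,w_+\rangle_{\partial\Omega}.$$

Integrate over $|t-t_0|\le\delta$. At the initial time $w_+$ is negligible in $\Omega$, so

$$B^*b=i\,\Pi\,U(-t_0-\delta)\,w_+(t_0+\delta)+o(1).\tag{15}$$

Consider the trajectory of energy $E$ that hits $y_0$ at time $t_0$ with tangential momentum $\xi$. Suppose it is regular and is not on the wall at time zero. Then (b) shows that $B^*b$ is, up to $o(1)$, a packet at the phase-space point occupied by this trajectory at time zero. Its squared norm is $2k\|b\|^2+o(1)$.

### *3.3. Separation of the Particle and the Hole*

We use two standard facts about billiards [19]. Almost every trajectory is regular. Also, Liouville measure becomes the flux measure on the wall: for $\Phi\ge0$,

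$$\int_{\Omega\times\mathbb R^3}d^3x\,d^3p\ \sum_l\Phi(t_l,y_l,\xi_l,k_l)=\int dt\,dS\,d^2\xi\int_0^\infty dk\ 2k\,\Phi(t,y,\xi,k).\tag{16}$$

The factor $e^{-i\omega t/h}$ in Eq. (11) raises the energy of a boundary packet by $\omega$ and leaves $\xi$ unchanged. It therefore replaces $k$ by $k'=\sqrt{k^2+\omega}$. The following property makes the result independent of the dynamics.

*For almost every $(y,\xi,k)$, the two trajectories leaving $y$ simultaneously with momenta $(\xi,k)$ and $(\xi,k')$ never hit the wall again at the same point at the same time.*

To prove this, let $\alpha$ and $\alpha'$ be the angles that the two momenta make with the normal. Then $\cot\alpha=k/|\xi|$ and $\cot\alpha'=k'/|\xi|$, so that

$$\xi^2=\frac{\omega}{\cot^2\alpha'-\cot^2\alpha}.$$

Hence $(|\xi|,k)\mapsto(\alpha,\alpha')$ is a diffeomorphism onto the region $0<\alpha'<\alpha<\pi/2$. We may use the two angles as independent variables.

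Fix $y$ and the direction of $\xi$. For launch angle $\alpha$, let $Y_l(\alpha)$ be the position of the $l$th collision and $L_l(\alpha)>0$ the path length up to it. These functions are smooth on the open set of angles for which the first $l$ collisions are transversal and at smooth points. The flight time is $L_l(\alpha)\sin\alpha/(2|\xi|)$. A meeting therefore requires, for some $l$ and $l'$,

$$Y_l(\alpha)=Y_{l'}(\alpha'),\qquad L_l(\alpha)\sin\alpha=L_{l'}(\alpha')\sin\alpha'.\tag{17}$$

Now fix $\alpha'$, $l$ and $l'$ as well, so that the right-hand sides are constants. Suppose the solutions $\alpha$ accumulate at a point of the open set. At that point the derivatives of both $Y_l$ and $L_l\sin\alpha$ vanish.

On the other hand, $dL_l/d\alpha=\hat e\cdot dY_l/d\alpha$, where $\hat e$ is the direction of arrival. This holds because the starting point is fixed and the law of reflection cancels the contribution of each intermediate collision. It follows that $dL_l/d\alpha=0$, and then that $L_l\cos\alpha=0$, which is impossible.

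The solutions are thus isolated, and hence countable. Fubini's theorem and a union over $l,l'$ complete the proof.

### *3.4. The Sum over Collisions*

For $q=(x,p)\in\mathbb R^6$, let $c_q$ be the normalized Gaussian packet at $q$, restricted to $\Omega$. Completeness of coherent states gives, for any bounded operator $O$,

$$h^3\sum_{i,j}g(E_i)|O_{ji}|^2=(2\pi)^{-3}\int\|O\,g^{1/2}(H)c_q\|^2\,dq .\tag{18}$$

If $O$ is bounded uniformly in $h$, the integrand is dominated by $C\|g^{1/2}(H)c_q\|^2$. These dominating functions converge almost everywhere to $Cg(p^2)1_\Omega(x)$. By Weyl's law, their integrals converge to the integral of this limit. The generalized dominated convergence theorem therefore allows us to take limits under the integral in Eq. (18). In particular, no uniform estimate near grazing incidence is needed.

Take $O=Z$. For almost every $q$ with $x\in\Omega$ and $g(p^2)>0$, Eqs. (13)–(15) express $Zc_q$, up to $o(1)$, as a finite sum of packets, one for each collision. The conditions on the faster trajectories in Section 3.2(c) exclude only a null set of $q$, by Eq. (16). The $l$th packet has limiting squared norm

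$$(2k_l)(2k_l')\,a(y_l)^2\,|\theta(t_l)|^2 .$$

Suppose two of these packets were centred at the same phase-space point. A single fast trajectory would then pass through both $(t_l,y_l)$ and $(t_{l'},y_{l'})$, as the slow one does. By Section 3.3 and Eq. (16), this happens only for a null set of $q$.

The packets are thus asymptotically orthogonal, and their squared norms add. By Eq. (16), the limit of Eq. (18) is

$$\frac1{(2\pi)^3}\int|\theta|^2dt\int a^2dS\int d^2\xi\int_0^\infty dk\ 8k^2k'\,g(\xi^2+k^2)=\frac1{2\pi^2}\int|\theta|^2dt\int a^2dS\int gJ\,dE .$$

The terms with $E_j>E_1$ can be restored, by Eq. (9) and the rapid decay of $\hat\theta$. Since $\int|\hat\theta|^2=2\pi\int|\theta|^2$, we have proved Eq. (10) for $\chi=|\hat\theta|^2$, with any $\theta\in C_c^\infty(\mathbb R)$.

To reach general $\chi$, regard the left-hand side of Eq. (10) as a measure on the $s$-axis. By Eq. (9), its mass in a unit interval at $s$ is at most $C(1+|s|)$. By polarization, any subsequential limit satisfies Eq. (10) for $\chi=\hat\theta_1\overline{\hat\theta_2}$. Let $\theta_2$ tend to a delta function. The functions $\hat\theta_1$ are dense in the Schwartz class, so the limit is the stated multiple of Lebesgue measure. This proves Eq. (10).

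The volume term $W$ does not contribute. Both $H\Pi$ and $\Pi W\Pi$ are uniformly bounded. For $x\in\Omega$ and $p^2<E_1$, each acts on $c_q$ as a number, up to $o(1)$. Taking $O$ to be their commutator in Eq. (18) gives

$$h^3\sum_{i,\,j:\,E_j\le E_1}g(E_i)\,\omega_{ij}^2\,|W_{ij}|^2\to0 .$$

Only $\omega_{ij}=\omega+O(h)$ enters Eq. (10). By the Cauchy–Schwarz inequality, we may therefore replace $F$ there by $F-W$.

Equation (10) also holds along any sequence $\omega_h\to\omega$. Indeed, multiplying all energies by $\omega/\omega_h$ is the same as changing $h$ by a factor that tends to one. The resulting changes in $g$ and $\chi$ are uniformly small, and their effect is controlled by Eq. (9). This gives the uniformity in $\omega$.

Finally, for $\chi\ge0$ we enclose $f_i-f_j$ between two continuous functions of $E_i$ that approximate $f(E)-f(E+\omega)$ in $L^1$. The high-energy tail is uniformly small by Eq. (9). Substitution in Eq. (7) yields (I).

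## 4. The Shape of the Line

Equation (2) can be written as

$$\varepsilon(z)=1+\int_0^\infty\frac{dM(x)}{x^2-z^2},\qquad dM=\frac{2x}{\pi}\,\varepsilon_2(x)\,dx .$$

The dipole sum rule shows that the total mass of $M$ is $(16\pi e^2h^3/D)\sum_if_i\int|\nabla\phi|^2\psi_i^2$. By Eq. (18) with $O=|\nabla\phi|$, this tends to $\omega_p^2$.

As a function of $z^2$, $\varepsilon+\kappa$ maps the upper half plane to itself and is positive on the negative axis. Its negative reciprocal therefore has the representation (3). Comparison at large $-z^2$ shows that the mass of $\tau$ is that of $M$ divided by $(1+\kappa)^2$. This tends to $\omega_0^4/\omega_p^2$.

Equations (7) and (9) give, for $x>0$,

$$M([x,x+h])\le Ch^2(1+x)/x^3 .\tag{19}$$

So $M$ converges weakly to a point mass $\omega_p^2$ at the origin. For $z=\omega+ih$ with $\omega$ near $\omega_0$, the range $x>\omega_0/2$ contributes only $O(h\log(1/h))$ to $\varepsilon$. Hence $\varepsilon(\omega+ih)\to1-\omega_p^2/\omega^2$, uniformly near $\omega_0$. By continuity there are frequencies $\omega_R\to\omega_0$ with

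$${\rm Re}\,\varepsilon(\omega_R+ih)=-\kappa .$$

Put $z=\omega_R+h\zeta$ with ${\rm Im}\,\zeta>0$, and split the integral at $\omega_0/2$. In the upper part, write $x=\omega_R+hs$. By (I), $h^{-2}dM$ tends to $(2\omega_0/\pi)\mathcal E(\omega_0)\,ds$. By Eq. (19), its mass in unit intervals of $s$ is bounded. We obtain, locally uniformly in $\zeta$,

$$\varepsilon'(z)\to\frac{2\omega_p^2}{\omega_0^3}+\frac{\mathcal E(\omega_0)}\pi\int\frac{ds}{(s-\zeta)^2}=\frac{2\omega_p^2}{\omega_0^3},$$

$$R\,{\rm Im}\,\varepsilon(\omega_R+ih)\to\frac{2\omega_p^2}{\omega_0^3}+\frac{\mathcal E(\omega_0)}\pi\int\frac{ds}{s^2+1}=\frac{2\omega_p^2}{\omega_0^3}+\mathcal E(\omega_0).$$

Integrating the derivative from $\zeta=i$, and inverting, gives

$$h\,\mathcal A(\omega_R+h\zeta)\to-\frac{\omega_0^3}{2\omega_p^2}\,\frac1{\zeta+i\gamma/2},\qquad\gamma=\frac{\omega_0^3\,\mathcal E(\omega_0)}{\omega_p^2}.\tag{20}$$

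This value of $\gamma$ is the one in Eq. (5).

Now let $\zeta=s+i\eta$, $\omega={\rm Re}\,z>0$ and $x=\omega_R+hs'$. From Eq. (3),

$$h\,\omega\,{\rm Im}\,\mathcal A(z)=\int\frac{2\omega^2}{|x+z|^2}\ \frac{\eta\,d\tau}{(s-s')^2+\eta^2}.\tag{21}$$

The first factor is at most 2, and it tends to $1/2$ for bounded $s,s'$. Equation (20) thus determines the Poisson integral of every subsequential limit of $\tau$ in the variable $s'$. That limit must be a Lorentzian of FWHM $\gamma$ and mass $\omega_0^4/\omega_p^2$. This equals the limiting total mass, so no strength escapes and the convergence is weak.

It follows that Eq. (21) converges, uniformly in $\omega>0$, to a Lorentzian in $s$ of FWHM $\gamma+2\eta$. Its half-maximum points converge too, which proves (II).

## 5. Samples with a Spread of Sizes: the Curvature Correction

Changing $R$ to $\rho R$ divides all energies by $\rho^2$. Averaging Eq. (7) over $\rho$ therefore turns its weight into a function $\Phi(E_i,E_j)$, which is smooth when $T>0$. Since $W=0$ for $\phi=x_3$, we need two terms of the expansion of $\sum|F_{ij}|^2\Phi(E_i,E_j)$.

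Let $N(\zeta)$ be the Dirichlet-to-Neumann map. It takes the boundary value of a solution of $(-h^2\Delta-\zeta)v=0$ to $h\partial_nv$. By Green's formula it is meromorphic, with polar parts $-h|u_j\rangle\langle u_j|/(E_j-\zeta)$.

Let $g\in C_c^\infty(\mathbb R)$, and let $\tilde g$ be a compactly supported extension with $\bar\partial\tilde g$ vanishing to infinite order on the real axis. The Helffer–Sjöstrand formula [20] gives

$$S_g\equiv h\sum_jg(E_j)\,|u_j\rangle\langle u_j|=-\frac1\pi\int\bar\partial\tilde g(\zeta)\,N(\zeta)\,d^2\zeta .\tag{22}$$

The strip $|{\rm Im}\,\zeta|<h^{1/10}$ contributes negligibly, because $N:H^2(\partial\Omega)\to L^2(\partial\Omega)$ is bounded by powers of $1/h$ and $1/|{\rm Im}\,\zeta|$.

Outside the strip we use the parametrix of Vodev (Ref. [21], Propositions 3.4 and 3.6, after rescaling $\zeta$). Up to errors of arbitrarily high order in $h$, $N(\zeta)$ is a semiclassical pseudodifferential operator with symbol

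$$r+hr_1+h^2r_2+\cdots,\qquad r=\sqrt{\xi^2-\zeta},\quad{\rm Re}\,r>0 .$$

The coefficients are generated by differentiation and division by $r$. They are holomorphic in $\zeta$ off $[\xi^2,\infty)$, and their derivatives grow at most like powers of $1/|{\rm Im}\,\zeta|$ near the real axis. We use Weyl symbols on half-densities, which are invariant modulo $h^2$.

The coefficient $r_1$ follows from the usual Riccati equation [22]. Let $d$ be the signed outward distance from the wall, and $\Delta_d$ the Laplacian on the parallel surface at $d$. Then $\Delta=\partial_d^2+2K\partial_d+\Delta_d$, and the maps belonging to these surfaces obey

$$h\,\partial_dN+N^2+2hKN=-h^2\Delta_d-\zeta .$$

We have $\partial_d\,\xi^2=-2\,{\rm II}(\xi,\xi)$, where ${\rm II}$ is the second fundamental form. The terms of order $h$ give

$$r_1=-K+\frac{{\rm II}(\xi,\xi)}{2(\xi^2-\zeta)} .$$

Insert this in Eq. (22). At every order, the integrated symbol is smooth and vanishes for $\xi^2>\max{\rm supp}\,g$. The symbol of $S_g$ is

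$$\frac1\pi\int_{\xi^2}^\infty g(E)\sqrt{E-\xi^2}\,dE-\frac h2\,{\rm II}(\xi,\xi)\,g(\xi^2)+O(h^2).\tag{23}$$

Now $\sum|F_{ij}|^2g_1(E_i)g_2(E_j)=h^{-2}\,{\rm Tr}(aS_{g_1}aS_{g_2})$. The operator remainders stay negligible in this trace, since the other factor is smoothing with trace norms bounded by powers of $1/h$.

The symbol of $aS_{g_1}a$ is $a^2$ times that of $S_{g_1}$, up to $O(h^2)$. The trace is $(2\pi h)^{-2}$ times the phase-space integral of the product of the symbols, with an error $O(1)$. The angular average of ${\rm II}(\xi,\xi)$ is $K\xi^2$. For $\Phi(E,E')=g_1(E)g_2(E')$ we thus find

$$h^4\sum_{i,j}|F_{ij}|^2\Phi(E_i,E_j)=\frac1{4\pi^3}\int a^2dS\iint_{0<E<E'}\big[\Phi(E,E')+\Phi(E',E)\big]\Big[J(E,E'-E)-\frac{\pi h}2KE\sqrt{E'-E}\Big]dE\,dE'+O(h^2).\tag{24}$$

The error is controlled by finitely many derivatives of $g_1$ and $g_2$. Expansion in a Fourier series therefore extends Eq. (24) to every smooth $\Phi$ of compact support.

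In our case, $\Phi$ is supported where $E'-E$ lies in a compact subset of $(0,\infty)$. It decays exponentially, with all derivatives, as $E\to\infty$. A dyadic piece with $E\sim2^m$ reduces to the compact case on replacing $h$ by $2^{-m/2}h$, and the errors are summable in $m$. Undoing the scaling by $\rho$ in the two terms of Eq. (24) gives Eq. (6), which proves (III).

## 6. Similarities and Differences between Metal Particles and Nuclei

Our results hold at fixed frequency as $R\to\infty$, so that $\omega R/v_F$ is large. Some restriction of this kind is necessary. At $T=0$ and small $\nu$, Eq. (4) corresponds to $\varepsilon_2\simeq3Qv_F\omega_p^2/(4R\omega^3)$. If this form held down to $\omega\ll v_F/R$, its contribution to $M$ would exceed the total $\omega_p^2$ allowed by the sum rule.

For a silver sphere of radius 50 Å with a resonance near 3.5 eV, $\omega_0R/v_F$ is about 19. For $^{208}$Pb, the parameters quoted in Ref. [1] and $R=1.2A^{1/3}$ fm give about 1.7. Collisions with the wall set the same scale $v_F/R$ in both systems, but only in the metal particle is the resonance frequency well above that scale. We therefore make no claim to have derived the nuclear trend of Ref. [1]. The strong shell oscillations found there are not in conflict with (I), which excludes oscillations of relative order one only in the high-frequency regime.

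## 7. Conclusion

The main points are as follows.

In the hard-wall model, the $1/R$ law holds for each individual particle with a piecewise smooth surface, at any temperature and at a resolution finer than any fixed fraction of the width. The reason is geometrical: a particle and a hole leaving the wall together almost never return to it together, whatever the nature of the classical motion.

As a result, the discrete RPA strength converges to a Lorentzian that exhausts the sum rule. Its width is given by Eq. (5), and a further broadening of comparable size adds to it as in Eq. (1).

For smooth particles with a spread of sizes, the absorptive part of the dielectric constant has a $1/R^2$ correction, Eq. (6). It is determined by the mean curvature, and at fixed chemical potential it is negative for convex particles.
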